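\documentclass[10pt]{amsart}
\usepackage{amssymb, mathrsfs, stmaryrd}

\title[Branches at infinity and Galois orbits]{Branches at infinity and the action of Galois on affine correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\Dfrak}{\mathfrak{D}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
Let $g(y)=f(x)$ be a correspondence with good reduction over a complete discretely valued field, with $\deg(f)>\deg(g)$, and let $\alpha$ be non-integral. Ingram showed that the backward paths from $\alpha$ form finitely many Galois orbits if the two degrees are prime to each other and to the residue characteristic $p$. Assuming instead only that the special fibre is reduced, we show that the number of orbits of paths of length $n$ agrees, up to bounded factors, with the number of branches at infinity of the $n$th iterate of the special fibre. This gives a necessary and sufficient condition for finiteness, independent of $\alpha$. The condition always holds when $\gcd(\deg(f),\deg(g))=1$, holds generically when this gcd is a power of $p$, and never holds otherwise. We also describe the Galois group up to finite index when $f$ has separable reduction, and we show that for a non-reduced special fibre the answer can depend on $\alpha$.
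\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and let $G_K=\Aut(\overline{K}/K)$ be its absolute Galois group. The iterated preimages of a point $\alpha\in K$ under a polynomial form a tree, and the action of $G_K$ on this tree is the arboreal representation of Boston and Jones~\cite{bostonjones}. A first question about this action is whether the ends of the tree fall into finitely many orbits. This is the problem of eventual stability studied by Jones and Levy~\cite{joneslevy}.

Ingram~\cite{ingram} posed the same question for a correspondence
\[C:g(y)=f(x),\]
where $f,g\in K[z]$ have degrees $d$ and $e\geq 1$. A \emph{backward path} from $\alpha$ is a finite or infinite sequence $\alpha=\alpha_0,\alpha_1,\ldots$ in $\overline{K}$ with $f(\alpha_{i+1})=g(\alpha_i)$. Let $N_n$ be the number of $G_K$-orbits of paths $(\alpha_0,\ldots,\alpha_n)$ of length $n$. We say that $G_K$ acts \emph{nearly transitively} if the infinite paths form finitely many orbits. By compactness, the set of these orbits is the inverse limit of the sets of orbits of finite paths, so near transitivity means that $N_n$ is bounded.

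Suppose that $K$ has a discrete valuation $v$, with $v(K^*)=\ZZ$, and with residue field $k$ of characteristic $p\geq0$. As in~\cite{ingram}, $C$ is \emph{polarized} if $d>e$, and has \emph{good reduction} if $f$ and $g$ are integral with unit leading coefficients. The main theorem of~\cite{ingram} states that in characteristic zero a polarized correspondence with good reduction gives a nearly transitive action for every non-integral $\alpha$, provided that $d$ and $e$ are units and $\gcd(d,e)=1$. The proof uniformizes $C$ near infinity by $y^e=x^d$, extending~\cite{blms}, and both provisos come from this uniformization. The conclusion is false for $y^2=x^4$, so coprimality cannot simply be deleted.

In this note we find the exact condition that should replace these two provisos. Write $\tilde{C}:\tilde{g}(y)=\tilde{f}(x)$ for the special fibre, and let $b_n$ be the number of maximal ideals of
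\begin{equation}\label{eq:An}
\Acal_n=k(\!(1/x_0)\!)[x_1,\ldots,x_n]\big/\big(\tilde{f}(x_{i+1})-\tilde{g}(x_i):0\leq i<n\big).
\end{equation}
Thus $b_n$ is the number of branches at infinity of the curve of paths of length $n$ in $\tilde{C}$. We call $\tilde{C}$ \emph{reduced} if it is geometrically reduced, which is to say that $\tilde{f}'\neq0$ or $\tilde{g}'\neq 0$. This is automatic unless $p$ divides both $d$ and $e$.

\begin{theorem}\label{th:main}
Let $K$ be a complete discretely valued field of any characteristic, let $C$ be a polarized correspondence over $K$, and let $\alpha\in K$. Assume that
\begin{enumerate}
\item $C$ has good reduction;
\item $\tilde{C}$ is reduced; and
\item $\alpha$ is not integral.
\end{enumerate}
Let $j$ be the least integer with $(d/e)^j\geq 8de|v(\alpha)|$. Then for all $n\geq0$,
\begin{equation}\label{eq:main}
b_n\leq N_{j+n}\leq e^j|v(\alpha)|\,b_n.
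\end{equation}
The action of $G_K$ is nearly transitive if and only if $b_n=1$ for all $n$. If some $b_n$ exceeds $1$, then $N_n$ grows exponentially and there are uncountably many orbits of infinite paths; this last assertion does not require \textup{(2)}.
\end{theorem}

In particular, near transitivity depends neither on $\alpha$ nor on the choice of lift of $\tilde{C}$. The criterion can be made explicit for every pair of degrees. When $p>0$, write $d_0$ and $e_0$ for the prime-to-$p$ parts of $d$ and $e$.

\begin{corollary}\label{cor:degrees}
Let $K$, $C$, and $\alpha$ be as in Theorem~\ref{th:main}, without assuming \textup{(2)}, and let $m=\gcd(d,e)$.
\begin{enumerate}
\item[(a)] If $m=1$, the action is nearly transitive. The number of orbits is at most the largest divisor of $v(\alpha)$ whose prime factors all divide $d$.
\item[(b)] If $m$ has a prime factor other than $p$, the action is not nearly transitive. If $p\nmid m$ and $k$ is algebraically closed, then $N_n/m^n$ lies between two positive constants.
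\item[(c)] If $m>1$ is a power of $p$, the action is nearly transitive in each of the following cases:
\begin{enumerate}
\item[(i)] $\tilde{C}$ is reduced, and $\tilde{f}$ and $\tilde{g}$ have coprime separable degrees;
\item[(ii)] $f=x^d+f_1x^{d-1}+\cdots$ and $g=y^e+g_1y^{e-1}+\cdots$ with $f_1$ and $g_1$ units, and, if $d-d_0=e-e_0$, with $(f_1/d_0)^d-(g_1/e_0)^e$ also a unit.
\end{enumerate}
\end{enumerate}
\end{corollary}

Condition (ii) holds on a non-empty Zariski open set of monic reductions. Orbits over a valued field are unions of orbits over its completion, so (a), (c), and the upper bound in~\eqref{eq:main} hold without completeness, and in particular over number fields. For example, $G_\QQ$ acts nearly transitively on the backward paths of $y^2=x^4+x$ from any rational number with even denominator.

Part (a) is elementary, and we claim little for it. For $e=1$, near transitivity follows from the generalized Eisenstein criterion of~\cite{joneslevy}, and Ingram~\cite{ingram} suggested that an argument of that kind might handle coprime degrees. When $m>1$, the valuation of $\alpha_n$ accounts for a degree of only about $(d/m)^n$, and we know of no earlier result supplying the remaining factor $m^n$.

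The second theorem of~\cite{ingram} says that, in the tame coprime case, the image of $G_K$ contains a finite-index subgroup of a $d$-adic group, a copy of $\varprojlim\ZZ/d^n\ZZ$ acting by translation. Our next result identifies the group that plays this role in general. By the \emph{tree of paths} from a point we mean the tree whose vertices at level $n$ are the backward paths of length $n$. Let $\tilde{T}$ be the tree of paths from an indeterminate $t$ under $\tilde{C}$, and let $\Gamma\subseteq\Aut(\tilde{T})$ be the image of the absolute Galois group of $k(\!(1/t)\!)$.

\begin{theorem}\label{th:second}
Let $K$, $C$, $\alpha$, and $j$ be as in Theorem~\ref{th:main}, and suppose that $k$ is perfect and $\tilde{f}'\neq0$. Let $(\alpha_0,\ldots,\alpha_j)$ be a backward path from $\alpha$, and set $K_j=K(\alpha_1,\ldots,\alpha_j)$. Then there is an isomorphism from the tree of paths from $\alpha_j$ to $\tilde{T}$ which carries the image of $G_{K_j}$ onto a subgroup of $\Gamma$ of index at most $e^j|v(\alpha)|$.
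\end{theorem}

If $k$ is algebraically closed, $p\nmid d$, and $m=1$, then $\Gamma$ is a $d$-adic group. In the wild case it can be very different (Remark~\ref{rem:exponent}). For $g(y)=y$, related results have been obtained for tame superattracting points by Ferraguti, Ingram, and Pagano~\cite{fip}, for $f=z^\ell-c$ by Anderson, Hamblen, Poonen, and Walton~\cite{ahpw}, and for Drinfeld modules by Mornev~\cite{mornev}.

One would like to remove hypothesis (2) from Theorem~\ref{th:main}. This is impossible: without it, there is no criterion that depends on $C$ alone.

\begin{theorem}\label{th:example}
Let $K=\QQ_2(\pi)$ with $\pi^7=2$, let $h(z)=z^2-\pi z$, and let $C$ be the correspondence $h(y)=h(x)^2-h(x)$. Then $C$ is polarized, has good reduction, and has $b_n=1$ for all $n$. The group $G_K$ acts transitively on the backward paths from $\pi^{-3}$, but for $\alpha=\pi^{-1}$ we have $N_n\geq 2^{\lfloor n/2\rfloor-1}$.
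\end{theorem}

We do not classify the pairs $(C,\alpha)$ with non-reduced special fibre. Our methods are also local. Over a number field, Corollary~\ref{cor:degrees}(b) shows only that a single decomposition group is too small, and the global question in that case remains open.

Our approach compares $C$ with its own special fibre, rather than with $y^e=x^d$. The curves of paths in $\tilde{C}$ may be very singular at infinity, but polarization makes their conductors, suitably normalized, bounded independently of $n$. Since $v(\alpha_j)\to0$, the error made in reducing modulo a uniformizer of $K$ is eventually negligible compared with this bound. We can then evaluate every regular function on the normalized curve, approximately, at a path defined over $\overline{K}$. The comparison is in the spirit of Deligne's theory of close local fields~\cite{deligne} and of Fontaine's use of approximate embeddings~\cite{fontaine}.

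In Section~\ref{sec:branches} we work over $k$, bounding the conductors and computing $b_n$ in the cases needed for Corollary~\ref{cor:degrees}. Section~\ref{sec:local} carries this information to $K$. Theorem~\ref{th:main}, Corollary~\ref{cor:degrees}, and Theorem~\ref{th:second} are proved in Section~\ref{sec:galois}, and Theorem~\ref{th:example} in Section~\ref{sec:example}.

\section{The branches at infinity}\label{sec:branches}

In this section we drop the tildes, so that $f,g\in k[z]$ have degrees $d>e\geq1$. Put $F(s)=1/f(1/s)$ and $G(s)=1/g(1/s)$. These are unit multiples of $s^d$ and $s^e$ in $k\llbracket s\rrbracket$. Let
\[A_n=k\llbracket s_0,\ldots,s_n\rrbracket\big/\big(F(s_{i+1})-G(s_i):0\leq i<n\big).\]
By Weierstrass preparation, $A_{i+1}=A_i[S]/(W_i)$, where $W_i$ is a monic polynomial of degree $d$ which is a unit multiple of $F(S)-G(s_i)$. So $A_n$ is free of rank $d^n$ over $k\llbracket s_0\rrbracket$, and in the same way it is free of rank $e^n$ over $k\llbracket s_n\rrbracket$.

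Since $s_{i+1}^d$ and $s_i^e$ are associates, inverting any one $s_i$ inverts them all. The map $x_i\mapsto1/s_i$ identifies $\Acal_n$ with $A_n[1/s_0]$, being a surjection of $k(\!(s_0)\!)$-algebras of equal dimension. On finite extensions of $k(\!(s_0)\!)$ we use the valuation $w$ with $w(s_0)=1$, so that $w(s_i)=(e/d)^i$. Let $R_n$ be the integral closure of $A_n$ in $\Acal_n$.

\begin{lemma}\label{lem:conductor}
Suppose that $f'\neq0$ or $g'\neq0$. Then $\Acal_n$ is a product of fields, $R_n$ is the product of their valuation rings, and
\[s_0^{2de}R_n\subseteq A_n.\]
If $f'\neq0$, each of these fields $E$ is separable over $k(\!(s_0)\!)$, and its different satisfies
\begin{equation}\label{eq:different}
w(\Dfrak_{E/k(\!(s_0)\!)})\leq\sum_{i=1}^nw(F'(s_i))<2de.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $f'\neq0$. Then $F'$ vanishes to order $2d-2-\deg(f')\leq 2d-2$, and $W_i'(s_{i+1})$ is a unit multiple of $F'(s_{i+1})$. So each $\Acal_{i+1}$ is \'etale over $\Acal_i$. By Euler's description of the basis dual to the powers of $s_{i+1}$ under the trace~\cite[III, \S6]{serre}, we have
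\[W_i'(s_{i+1})R_{i+1}\subseteq R_i[s_{i+1}],\]
and on each factor the relative different divides $W_i'(s_{i+1})$. By induction $JR_n\subseteq A_n$, where $J=\prod_{i=1}^nF'(s_i)$. On each factor,
\[w(J)\leq(2d-2)\sum_{i\geq1}(e/d)^i=\frac{(2d-2)e}{d-e}<2de.\]
This proves~\eqref{eq:different}, and shows that $s_0^{2de}R_n\subseteq JR_n\subseteq A_n$.

If $g'\neq0$, we build $A_n$ from $k\llbracket s_n\rrbracket$ by adjoining $s_{n-1},\ldots,s_0$ in turn. The same argument applies with $J=\prod_{i=0}^{n-1}G'(s_i)$, for which $w(J)\leq(2e-2)d/(d-e)<2de$.
\end{proof}

We turn to the computation of $b_n$. We will twice use the fact that a group acting transitively on two finite sets of coprime sizes acts transitively on their product.

\begin{lemma}\label{lem:easy}
Let $m=\gcd(d,e)$.
\begin{enumerate}
\item If $m$ has a prime factor $\ell\neq p$, then $b_n$ is unbounded. If $p\nmid m$ and $k$ is algebraically closed, then $b_n=m^n$.
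\item If the separable degrees $d_s$ and $e_s$ of $f$ and $g$ are coprime, then $b_n=1$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over a finite extension $k'$ of $k$ containing the $\ell$th roots of unity, we can write $F=F_*^\ell$ and $G=G_*^\ell$. Then $\Acal_n\otimes_kk'$ is a product of $\ell^n$ algebras of dimension $(d/\ell)^n$, defined by the equations $F_*(s_{i+1})=\zeta_iG_*(s_i)$ with $\zeta_i^\ell=1$. Hence $b_n\geq\ell^n/[k':k]$. If $p\nmid m$ and $k$ is algebraically closed, we do the same with $m$ in place of $\ell$. Each factor is then a field, because $w(s_n)$ has denominator $(d/m)^n$.

(2) Suppose that $b_n=1$, and view $\Acal_n$ as an algebra over $k(\!(1/t)\!)$, where $t=g(x_n)$. Its geometric points are the solutions $(x_0,\ldots,x_n)$ for this value of $t$. They number $e_s^{n+1}$, and form one Galois orbit. The $d_s$ roots of $f(x)=t$ also form one orbit. So the geometric points of $\Acal_{n+1}=\Acal_n[x]/(f(x)-t)$ form one orbit, and $b_{n+1}=1$.
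\end{proof}

When $f$ and $g$ are both separable and wildly ramified at infinity, we use the principle that extensions with different ramification breaks are disjoint, which goes back to Maus~\cite{maus}.

\begin{lemma}\label{lem:generic}
Suppose that $\gcd(d,e)>1$ is a power of $p$, and that $f=x^d+f_1x^{d-1}+\cdots$ and $g=y^e+g_1y^{e-1}+\cdots$ with $f_1g_1\neq0$. If $d-d_0=e-e_0$, suppose also that $(f_1/d_0)^d\neq(g_1/e_0)^e$. Then $b_n=1$ for all $n$.
\end{lemma}

\begin{proof}
Enlarging $k$ cannot decrease $b_n$, so we take $k$ algebraically closed. Write $d=qd_0$ and $e=q'e_0$. Let $\Gcal$ be the absolute Galois group of $k(\!(1/t)\!)$, with ramification subgroups $\Gcal^u$, $u>0$, in the upper numbering.

\emph{Step 1: the Herbrand functions.} Let $x$ be a root of $f(x)=t$. Its stabilizer $\Gcal_x$ is the absolute Galois group of $k(\!(1/x)\!)$. We use the following facts about the Herbrand function $\psi_f$ of this extension (see~\cite[Ch.~IV]{serre}, and the appendix of~\cite{deligne} for non-Galois extensions). We have $\Gcal^u\cap\Gcal_x=\Gcal_x^{\psi_f(u)}$. The left derivative of $\psi_f$ at $u$ is the number of $\Gcal^u$-orbits of roots. Finally,
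\[d\,\psi_f^{-1}(r)=\sum_{f(x')=t}\min\{r,\operatorname{ord}(x'/x-1)\},\qquad\text{where }\operatorname{ord}(1/x)=1.\]

In the polynomial $x^{-d}(f(x+xU)-f(x))$, the coefficient of $U$ has order $1$, those of $U^i$ with $i<q$ have order at least $1$, and those of $U^q$ and $U^d$ are units. So besides $U=0$ there are $q-1$ roots of order $1/(q-1)$, and the others have order $0$. Arguing likewise for $g$, we get
\[\psi_f(u)=\max\{d_0u,\,du-1\},\qquad\psi_g(u)=\max\{e_0u,\,eu-1\},\]
with corners at $u_f=1/(d-d_0)$ and $u_g=1/(e-e_0)$. Thus the $\Gcal^u$-orbits of roots of $f(x)=t$ have size $q$ for $u\leq u_f$, and size $1$ for $u>u_f$. The analogous statement holds for the set $X$ of roots of $g(x)=t$.

\emph{Step 2: the breaks do not collide.} Let $\theta=\psi_f^{-1}\circ\psi_g$. We claim that
\begin{equation}\label{eq:nocollision}
\theta^i(u_f)\neq u_g\quad\text{for all }i\geq1.
\end{equation}
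The function $\theta$ is increasing, and $\theta(u)<u$ at $u=\max\{u_f,u_g\}$ because $e<d$. If $u_f\leq u_g$, it follows that $\theta^i(u_f)<u_g$ for $i\geq1$.

Suppose that $u_f>u_g$ and $\theta^i(u_f)=u_g$. The points $u_f,\theta(u_f),\ldots,\theta^i(u_f)$ decrease and lie in $[u_g,u_f]$, so each step is given by $\theta(u)=(eu-1)/d_0$. This multiplies $(e-d_0)u-1$ by $e/d_0$, whence
\[e^i(d-e)e_0(q'-1)=d_0^{i+1}(d_0-e_0)(q-1).\]
As $d_0$ is prime to $e$, we find that $d_0^2$ divides $q'-1$. On the other hand, $u_f>u_g$ means that $d_0-e_0>d-e$. In particular $d_0>e_0$, and then $d_0(q-1)<e_0(q'-1)$ gives $q<q'$. So $q$ divides $d-e$, and $d_0>q$. But now $d_0^2>d>q'$, a contradiction.

\emph{Step 3: the case $u_f=u_g$.} We show that in this case the $\Gcal^{u_g}$-orbit of a pair $(x,x')$ with $f(x)=g(x')=t$ has size $qq'$. Let $N=d-d_0=e-e_0$, let $\tau^N=t$, and let $E=k(\!(1/\tau)\!)$, so that $\Gcal^{u_g}=G_E^1$. Put $\gamma=f_1/d_0$. Taking $d_0$th roots in $f(x)=t$ gives
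\[x^q\big(1+\gamma/x+O(x^{-2})\big)=(\omega\tau)^{q-1}\]
for some $\omega$ with $\omega^N=1$. Hence $[E(x):E]\leq q$, and $z=\omega\tau/x$ satisfies
\[z^q-\gamma z=\omega\tau+O(\tau/x^2).\]
The error term is integral, so by Hensel's lemma $E(x)$ contains a root of $Z^q-\gamma Z=\omega\tau$. Therefore $E(x)$ is the compositum of the Artin--Schreier extensions $Z^p-Z=\lambda\tau$ with $\lambda\in\omega\gamma^{-q/(q-1)}\FF_q$. The non-zero $\lambda$ in this set satisfy $\lambda^N=(f_1/d_0)^{-d}$. Those arising from $E(x')$ satisfy $\lambda^N=(g_1/e_0)^{-e}$, so the two sets meet only in $0$. Thus $E(x,x')/E$ has degree $qq'$, and each of its non-trivial characters has break $1$. It follows that $G_E^1$ surjects onto its Galois group, as required.

\emph{Step 4: induction.} Let $Y_n$ be the set of $(x_1,\ldots,x_n)$ with $f(x_1)=t$ and $f(x_{i+1})=g(x_i)$. We prove by induction on $n\geq1$ that $\Gcal$ is transitive on $Y_n$, and that the $\Gcal^u$-orbits have size
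\begin{equation}\label{eq:orbitsize}
\nu_n(u)=q^{\#\{0\leq i<n\,:\,\theta^i(u_f)\geq u\}}.
\end{equation}
The case $n=1$ is Step 1. Assume the claim for $n$.

First, every $\Gcal^{u_g}$-orbit in $X\times Y_n$ is a product of orbits. If $u_f\neq u_g$, then by~\eqref{eq:nocollision} and~\eqref{eq:orbitsize} there is a $u>u_g$ such that $\Gcal^u$ has the same orbits on $Y_n$ as $\Gcal^{u_g}$. This suffices, since $\Gcal^u$ fixes $X$ pointwise. If $u_f=u_g$, then $\nu_n(u_g)=q$, so orbits in $Y_n$ map bijectively to orbits in $Y_1$, and Step 3 applies.

It follows that $\Gcal^u$-orbits in $X\times Y_n$ are products of orbits for every $u>0$. Indeed, $\Gcal^u$ acts trivially on $X/\Gcal^{u_g}$ if $u\leq u_g$, and on $X$ if $u>u_g$. Moreover $\Gcal$ is transitive on $X\times Y_n$, because $X/\Gcal^{u_g}$ has $e_0$ elements, while the size of $Y_n/\Gcal^{u_g}$ divides $d^n$.

For $x\in X$, the set $Y_n$ is the set of backward paths of length $n$ from $x$. We have shown that $\Gcal_x$ is transitive on it, so $b_n=1$, and that $\Gcal_x^{\psi_g(u)}$ has orbits of size $\nu_n(u)$. Now the fibre of $Y_{n+1}\to Y_1$ over $x_1$ is the set of backward paths of length $n$ from $x_1$. Applying what we have shown to the field $k(\!(1/x_1)\!)$, we see that $\Gcal$ is transitive on $Y_{n+1}$, and that the $\Gcal^u$-orbits have size $\nu_1(u)\nu_n(\theta^{-1}(u))=\nu_{n+1}(u)$.
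\end{proof}

\section{Specialization over a local ring}\label{sec:local}

Now let $K$ be complete, with valuation ring $\Ocal$ and uniformizer $\pi$, and let $C$ be polarized with good reduction. We extend $v$ to $\overline{K}$, where it is $G_K$-invariant. The rings $A_n$, $R_n$, and $\Acal_n$ are those attached to $\tilde{C}$, while $F$ and $G$ now denote the series $1/f(1/s)$ and $1/g(1/s)$ in $\Ocal\llbracket s\rrbracket$. Let
\[B_n=\Ocal\llbracket s_0,\ldots,s_n\rrbracket\big/\big(F(s_{i+1})-G(s_i):0\leq i<n\big).\]
This ring is free of rank $d^n$ over $\Ocal\llbracket s_0\rrbracket$, and $B_n/\pi B_n=A_n$.

If $v(\beta_0)<0$, then any backward path $(\beta_0,\ldots,\beta_n)$ satisfies
\begin{equation}\label{eq:valuations}
v(\beta_i)=(e/d)^iv(\beta_0),
\end{equation}
so we may evaluate elements of $B_n$ at $s_i=1/\beta_i$. As in Section~\ref{sec:branches}, the fibre of $B_n$ over $s_0=1/\beta_0$ is the finite scheme of paths from $\beta_0$. The \emph{multiplicity} of a path is its multiplicity in this scheme, that is, the product of the multiplicities of the roots $\beta_{i+1}$ of $f(x)=g(\beta_i)$.

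If $L/K$ is finite and $\afrak\subsetneq\Ocal_L$ is an ideal containing $\pi$, then $\Ocal_L/\afrak$ is a local $k$-algebra, and $v$ is well defined on its non-zero elements.

\begin{lemma}\label{lem:size}
Let $L$ and $\afrak$ be as above, let $E/k(\!(s_0)\!)$ be a finite extension with valuation ring $R$, and let $\phi:R\to\Ocal_L/\afrak$ be a $k$-algebra homomorphism with $0<\rho=v(\phi(s_0))<v(\afrak)$. Then $v(\phi(z))=\rho\,w(z)$ whenever $\rho\,w(z)<v(\afrak)$, and
\[[L:K]\geq[E:k(\!(s_0)\!)]/\rho.\]
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer of $R$, and let $r$ be the ramification index of $E$. Since $s_0$ is a unit multiple of $\varpi^r$, we have $v(\phi(\varpi))=\rho/r$. This proves the first claim, and shows that the ramification index of $L/K$ is at least $r/\rho$. Also, $\phi$ embeds the residue field of $E$, which has degree $[E:k(\!(s_0)\!)]/r$ over $k$, in that of $L$.
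\end{proof}

The next lemma assigns a branch of the special fibre to each path whose starting point is close enough to the unit circle.

\begin{lemma}\label{lem:types}
Let $A_n\subseteq A'\subseteq\Acal_n$ be a ring containing the idempotents of $\Acal_n$, and let $c\geq1$ be an integer with $s_0^cA'\subseteq A_n$. To each backward path $\beta=(\beta_0,\ldots,\beta_n)$ in $\overline{K}$ for which $\rho=-v(\beta_0)$ satisfies $0<\rho<1/(3c)$, one can attach a primitive idempotent $\epsilon$ of $\Acal_n$, its \emph{type}, so that the following hold. Dimensions are taken over $k(\!(s_0)\!)$.
\begin{enumerate}
\item Paths conjugate under $G_K$ have the same type.
\item Counted with multiplicity, exactly $\dim(\epsilon\Acal_n)$ paths from a given $\beta_0$ have type $\epsilon$.
\item If $\tilde{C}$ is reduced and $A'=R_n$, then a path of type $\epsilon$ satisfies
\[[K(\beta_0,\ldots,\beta_n):K]\geq\dim(\epsilon\Acal_n)/\rho.\]
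\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=K(\beta_0,\ldots,\beta_n)$, $\lambda=\beta_0^{-c}$, and $\afrak=\pi\lambda^{-2}\Ocal_L$. Then $v(\afrak)=1-2c\rho>c\rho$. For each $z\in A'$ fix a lift $P_z\in B_n$ of $s_0^cz\in A_n$, and set
\[\phi(z)=P_z(\beta)/\lambda\in L.\]
Modulo $\pi B_n$ we have $P_{z+z'}\equiv P_z+P_{z'}$ and $s_0^cP_{zz'}\equiv P_zP_{z'}$. Therefore
\[\phi(z+z')-\phi(z)-\phi(z')\in\afrak,\qquad\phi(zz')-\phi(z)\phi(z')\in\afrak.\]
If $v(\phi(z))$ were negative, the second relation would give $v(\phi(z^{2^i}))=2^iv(\phi(z))$ for all $i$. This is impossible, as all values of $\phi$ lie in $\lambda^{-1}\Ocal_L$. So $\phi$ induces a ring homomorphism
\[\phi:A'\to\Ocal_L/\afrak,\]
which agrees on $A_n$ with evaluation at $\beta$. The target is local, so exactly one primitive idempotent maps to $1$, and the others map to $0$. We define this idempotent to be the type of $\beta$.

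Claim (1) holds because the $P_z$ have coefficients in $\Ocal$. In the situation of (3), $\phi$ factors through the valuation ring $\epsilon R_n$ of the field $\epsilon\Acal_n$, and Lemma~\ref{lem:size} applies.

For (2), let $\Ocal'$ be the valuation ring of $K(\beta_0)$, put $\afrak'=\pi\lambda^{-2}\Ocal'$, and let $B'=B_n\otimes_{\Ocal\llbracket s_0\rrbracket}\Ocal'$, where $s_0\mapsto1/\beta_0$. Let $P\in B'$ be the image of $P_\epsilon$, and put $\eta=P/\lambda\in B'[1/\pi]$. Then $\delta=\eta^2-\eta$ lies in $\afrak'B'$. By Hensel's lemma there is a $y\in\afrak'B'$ with $y^2-y=-\delta/(1+4\delta)$. Since $(1-2\eta)^2=1+4\delta$, the element
\[\eta_0=\eta+(1-2\eta)y\]
is idempotent. At each path from $\beta_0$, the value of $\eta_0$ is congruent to $\phi(\epsilon)$ modulo $\afrak$. So the rank $r'$ of multiplication by $\eta_0$ on $B'[1/\pi]$ is the number of paths of type $\epsilon$, with multiplicity. We must show that $r'$ equals $r=\dim(\epsilon\Acal_n)$.

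Over a discrete valuation ring, let $M$ be an idempotent matrix of rank $r''$ with entries in the fraction field, and let $\mu\neq0$ be an element of the ring with $\mu M$ integral. Then $\mu M$ has exactly $r''$ non-zero elementary divisors, and all of them divide $\mu$. Indeed, if $\Lambda$ is the saturated lattice of integral vectors fixed by $M$, the image of $\mu M$ lies between $\mu\Lambda$ and $\Lambda$.

We apply this to multiplication by $s_0^c\epsilon$ on $A_n$, and to multiplication by $\lambda\eta_0=P+(\lambda-2P)y$ on $B'$. Both induce multiplication by $P$ on
\[B'/\afrak'B'=A_n\otimes_{k\llbracket s_0\rrbracket}\Ocal'/\afrak'.\]
As $\lambda\notin\afrak'$, the number of non-zero elementary divisors of this map over $\Ocal'/\afrak'$ is equal both to $r$ and to $r'$.
\end{proof}

\section{The action of Galois}\label{sec:galois}

The orbits of paths of length $n$ from $\alpha$ are the closed points of a $K$-scheme of length $d^n$. In particular, the orbit of a path generating the field $L$ has total multiplicity at least $[L:K]$.

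\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\rho=(e/d)^j|v(\alpha)|$, so that $\rho\leq1/(8de)$. By Lemma~\ref{lem:conductor} and~\eqref{eq:valuations}, we may apply Lemma~\ref{lem:types}, with $A'=R_n$ and $c=2de$, to the final segment $(\alpha_j,\ldots,\alpha_{j+n})$ of any path of length $j+n$ from $\alpha$. This divides these paths into $b_n$ non-empty $G_K$-stable classes, so $N_{j+n}\geq b_n$.

The class of type $\epsilon$ has total multiplicity $d^j\dim(\epsilon\Acal_n)$, and each orbit in it has total multiplicity at least $\dim(\epsilon\Acal_n)/\rho$. Hence the class contains at most $d^j\rho=e^j|v(\alpha)|$ orbits. This proves~\eqref{eq:main}, and with it near transitivity when every $b_n$ is $1$.

Now drop hypothesis (2), and suppose that $b_r\geq2$. The ring $A'$ generated over $A_r$ by the idempotents of $\Acal_r$ is a finite $A_r$-module, so Lemma~\ref{lem:types} applies to it for some $c$. For all large $n$ we have $(e/d)^n|v(\alpha)|<1/(3c)$, and then each path of length $n$ has continuations by $r$ further steps of at least two types. So above each orbit at level $n$ lie at least two orbits at level $n+r$. Thus $N_{n+r}\geq2N_n$, and the inverse limit of the sets of orbits is uncountable.
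\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
If $m=1$, then by~\eqref{eq:valuations} the denominator of $v(\alpha_n)$ is $d^n/\gcd(d^n,v(\alpha))$. This is a lower bound for the degree of every path of length $n$, so $N_n\leq\gcd(d^n,v(\alpha))$, proving (a). Part (b) follows from Theorem~\ref{th:main} and Lemma~\ref{lem:easy}(1). Part (c) follows from Theorem~\ref{th:main} together with Lemmas~\ref{lem:easy}(2) and~\ref{lem:generic}; note that in case (ii) the coefficient of $x^{d-2}$ in $\tilde{f}'$ is non-zero.
\end{proof}

To describe the whole Galois group we must treat all paths at once. The following lemma shows that the bound~\eqref{eq:different} survives this, up to a factor of $2$.

\begin{lemma}\label{lem:closure}
Let $k$ be perfect, and let $M$ be a finite Galois extension of $k(\!(s_0)\!)$ which is the compositum of a family of subextensions $E$. Then
\[w(\Dfrak_{M/k(\!(s_0)\!)})\leq2\max_Ew(\Dfrak_{E/k(\!(s_0)\!)}).\]
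\end{lemma}

\begin{proof}
Let $\Delta_0\supseteq\Delta_1\supseteq\cdots$ be the ramification groups of $M$ in the lower numbering. We may assume that $\Delta_0\neq1$; let $\Delta_l$ be the last non-trivial one. Some $E$ in the family is not fixed by $\Delta_l$. If $H=\Gal(M/E)$, then $|H\cap\Delta_i|\leq|\Delta_i|/2$ for all $i\leq l$. In the normalized valuation of $M$, the differents of $M$ and $E$ have valuations
\[\sum_{i=0}^l(|\Delta_i|-1)\qquad\text{and}\qquad\sum_{i=0}^l(|\Delta_i|-|H\cap\Delta_i|),\]
by~\cite[IV, \S1, Prop.~4]{serre} and transitivity of the different. The second sum is at least half the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:second}]
Put $a=1/\alpha_j$ and $\rho=v(a)\leq1/(8de)$, and write $x\approx x'$ if $v(x-x')\geq1/2$, coordinatewise for tuples. We use Hensel's lemma in the following form. Suppose that $r$ equations in $r$ variables, with integral coefficients in a finite extension $L$ of $K$, hold modulo $\pi$ at an integral point $x$ over $L$, and that the Jacobian determinant at $x$ has valuation less than $1/2$. Then there is a unique exact solution $x'\approx x$, and it is defined over $L$.

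Fix $n$, and put $s_0=1/t$. Let $M$ be the extension of $k(\!(s_0)\!)$ generated by level $n$ of $\tilde{T}$, with Galois group $\Gamma_n$. Since $k$ is perfect, $\Ocal_M=k\llbracket s_0\rrbracket[y]$ for some $y$~\cite[III, \S6, Prop.~12]{serre}. Its minimal polynomial $H$ satisfies $w(H'(y))<4de$, by~\eqref{eq:different} and Lemma~\ref{lem:closure}. Map $k\llbracket s_0\rrbracket$ to $\Ocal_{K_j}/\pi\Ocal_{K_j}$ by $s_0\mapsto a$, and lift the image of $H$ to a monic polynomial $H_*$ over $\Ocal_{K_j}$. Let $\xi$ be a root of $H_*$, and put $L=K_j(\xi)$. We obtain a $k$-algebra homomorphism
\[\phi:\Ocal_M\to\Ocal_L/\pi\Ocal_L,\qquad s_0\mapsto a,\quad y\mapsto\xi,\]
to which Lemma~\ref{lem:size} applies.

For $\gamma\in\Gamma_n$, the element $\phi(\gamma y)$ is a root of $H_*$ modulo $\pi$, at which $H_*'$ has valuation $\rho\,w(H'(y))<1/2$. So $H_*$ has a root $\xi_\gamma\approx\phi(\gamma y)$ in $L$. If $\gamma\neq\gamma'$, then $w(\gamma y-\gamma'y)\leq w(H'(y))$, and hence $\xi_\gamma\not\approx\xi_{\gamma'}$. The $\xi_\gamma$ are therefore all of the roots of $H_*$, and $L/K_j$ is Galois. For each $\sigma\in\Gal(L/K_j)$ there is a unique $\gamma_\sigma\in\Gamma_n$ with $\sigma\xi=\xi_{\gamma_\sigma}$, or equivalently with
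\begin{equation}\label{eq:equivariance}
\sigma\circ\phi\approx\phi\circ\gamma_\sigma.
\end{equation}
Thus $\sigma\mapsto\gamma_\sigma$ is an injective homomorphism. By Lemma~\ref{lem:size} we have $[L:K]\geq|\Gamma_n|/\rho$, while $[K_j:K]\leq d^j$. So its image has index at most $d^j\rho=e^j|v(\alpha)|$.

Next, let $\mathbf{s}=(s_1,\ldots,s_i)$, with $i\leq n$, be the tuple of reciprocals of a path in $\tilde{T}$. Then $\phi(\mathbf{s})$ solves the equations $F(a_{l+1})=G(a_l)$, with $a_0=a$, modulo $\pi$. By~\eqref{eq:different}, the Jacobian determinant $\prod_lF'(a_l)$ has valuation less than $2de\rho\leq1/4$ there. Let $\Xi(\mathbf{s})\approx\phi(\mathbf{s})$ be the exact solution, which is the tuple of reciprocals of a backward path from $\alpha_j$ defined over $L$. By uniqueness, $\Xi$ commutes with truncation of paths, and by~\eqref{eq:equivariance} we have $\sigma\,\Xi(\mathbf{s})=\Xi(\gamma_\sigma\mathbf{s})$.

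If $\mathbf{s}$ and $\mathbf{s}'$ first differ in position $l$, then $s_l$ and $s_l'$ are roots of the same Weierstrass polynomial. Hence $w(s_l-s_l')\leq w(\tilde{F}'(s_l))<2de$, and $\Xi(\mathbf{s})\neq\Xi(\mathbf{s}')$. As $\tilde{T}$ has $d^i$ vertices at level $i$, and there are at most $d^i$ paths of length $i$ from $\alpha_j$, the map $\Xi$ is an isomorphism of trees up to level $n$.

For each $n$, then, the finite set of isomorphisms up to level $n$ which carry the image of $G_{K_j}$ onto a subgroup of $\Gamma_n$ of index at most $e^j|v(\alpha)|$ is non-empty. These sets form an inverse system under restriction, and any element of the inverse limit has the required property.
\end{proof}

\begin{remark}\label{rem:exponent}
Take $k$ algebraically closed of characteristic $p>0$, with $f(x)=x^p-x$ and $g(y)=y$. Then $\Gamma$ acts by translations by elements of $k$, so it has exponent $p$. By Theorem~\ref{th:second}, the image of $G_K$ is a torsion group, and so it meets every $p$-adic group trivially. Thus the second theorem of~\cite{ingram} does not extend verbatim to the wild case, even for coprime degrees, although the first does.
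\end{remark}

\section{A non-reduced special fibre}\label{sec:example}

The failure of near transitivity in Theorem~\ref{th:example} comes from a symmetric bilinear identity, which applies when $h(\alpha)$ is tied to a coefficient of $C$. The mechanism is modelled on the deficient points of Jacquinot and Ribet~\cite{jacquinotribet} in the Kummer theory of semiabelian varieties.

\begin{proof}[Proof of Theorem~\ref{th:example}]
We have $\tilde{f}=x^4+x^2$ and $\tilde{g}=y^2$, so $b_n=1$ by Lemma~\ref{lem:easy}(2). Given a backward path $(\alpha_i)$, put $\beta_i=h(\alpha_i)$ and $L_n=K(\beta_n)$. Then
\begin{equation}\label{eq:tower}
\beta_{i+1}^2-\beta_{i+1}=\beta_i,\qquad(\alpha_i/\pi)^2-\alpha_i/\pi=\pi^{-2}\beta_i,
\end{equation}
and $v(\beta_i)=2^{1-i}v(\alpha)$.

For a finite extension $L/K$ and $z\in L$ with $v(z)>-7$, let $[z]$ denote the class of $1+4z$ in $L^*/L^{*2}$. We write this group additively. The class $[z]$ is trivial exactly when $Z^2-Z=z$ has a root in $L$; this is so, in particular, if $v(z)>0$. Since
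\[(1+4z)(1+4z')=\big(1+4(z+z')\big)\Big(1+4\cdot\frac{4zz'}{1+4(z+z')}\Big)\]
and $v(4zz')>0$, we have $[z+z']=[z]+[z']$. It follows that $[z^2]=[z]$ whenever both are defined.

By~\eqref{eq:tower}, the field $L_{n+1}$ is obtained from $L_n$ by adjoining a square root of the class $[\beta_n]$. The field $K(\alpha_1,\ldots,\alpha_n)$ is obtained from $L_n$ by adjoining square roots of the classes $[\pi^{-2}\beta_i]$ with $1\leq i\leq n$. For both of our values of $\alpha$, all of these classes are defined. In particular the discriminants of the equations~\eqref{eq:tower} are non-zero, so there are $4^n$ distinct paths of length $n$.

First let $\alpha=\pi^{-3}$, so that $\beta_0=\pi^{-6}-\pi^{-2}$. We claim that
\begin{equation}\label{eq:independent}
[1],\quad[\pi^{-2}],\quad[\pi^{-2}\beta_1],\ \ldots,\ [\pi^{-2}\beta_n],\quad[\beta_n]
\end{equation}
are independent in $L_n^*/L_n^{*2}$. For $n=0$ these classes are $[1]$, $[\pi^{-1}]$, and $[\pi^{-3}]+[\pi^{-1}]$. Any non-trivial combination of them is $[z]$ for some $z\in K$ with $z=1$ or with $v(z)$ odd and negative. As $k=\FF_2$, such a class is non-zero.

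Suppose that the claim holds for $n-1$. Then $L_n/L_{n-1}$ is quadratic, and the only non-zero class of $L_{n-1}$ that becomes trivial in $L_n$ is $[\beta_{n-1}]$. So the classes in~\eqref{eq:independent} other than $[\pi^{-2}\beta_n]$ and $[\beta_n]$ are independent in $L_n$. Consider a relation in which these last two have coefficients $\mu$ and $\mu'$. Adding to it its conjugate under $\beta_n\mapsto1-\beta_n$ gives $\mu[\pi^{-2}]+\mu'[1]=0$, and so $\mu=\mu'=0$. This proves the claim. Hence $[K(\alpha_1,\ldots,\alpha_n):K]=4^n$ for all $n$, and the action is transitive.

Now let $\alpha=\pi^{-1}$, so that $\pi^{-2}=\beta_0+1$. We work in $L_{n+1}$, where $[\beta_i]=0$ for $i\leq n$. For $0\leq i,l\leq n$ put $\langle i,l\rangle=[\beta_i\beta_l]$. Then
\[[\pi^{-2}\beta_l]=\langle0,l\rangle\qquad\text{and}\qquad\langle i,i\rangle=0.\]
For $0\leq i<l\leq n$, the first equation in~\eqref{eq:tower} gives
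\[(\beta_{i+1}\beta_l)^2-\beta_{i+1}\beta_l=\beta_i\beta_l+\beta_{i+1}\beta_{l-1}+\beta_i\beta_{l-1},\]
whence
\[\langle i,l\rangle=\langle i+1,l-1\rangle+\langle i,l-1\rangle.\]
By induction on $l-i$, every $\langle i,l\rangle$ with $i\leq l$ and $i+l\leq n$ lies in the span of the $\lceil n/2\rceil$ classes $\langle r,r+1\rangle$ with $2r+1\leq n$. In particular this holds for $\langle0,1\rangle,\ldots,\langle0,n\rangle$. Every path of length $n$ therefore satisfies
\[[K(\alpha_1,\ldots,\alpha_n):K]\leq[L_{n+1}:K]\,2^{\lceil n/2\rceil}\leq2^{n+1+\lceil n/2\rceil}.\]
Since there are $4^n$ such paths, $N_n\geq2^{\lfloor n/2\rfloor-1}$.
\end{proof}

\end{document}
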